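\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\scr}[1]{\mathscr{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\mathtt{vol}}
\newcommand{\sre}{\mathtt{SExp}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title[Curvature exponent and geodesic dimension]
{Curvature exponent and geodesic dimension on Carnot groups:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Carnot groups, Curvature exponent, Geodesic dimension,
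Sub-Riemannian geometry}
\subjclass[2020]{53C17, 53C23}

\begin{document}

\begin{abstract}
We give a short proof of the inequalities of Nicolussi Golo and Zhang for the
geodesic dimension $N_{GEO}$ and the curvature exponent $N_{CE}$ of a Carnot
group, and we remove their Sard hypothesis. Their formula for $N_{GEO}$ is
proved as stated in step two, and in every step for test sets with bounded
initial covectors. Some restriction is necessary: we show that the formula, as
stated, fails on a Sard-regular group of step six.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Geodesic dimension and curvature exponent}
Let $G$ be a sub-Riemannian Carnot group with identity $e$, distance $d$ and
Haar (outer) measure $\vol$. We write $\g=\bigoplus_jV_j$ for its stratified Lie
algebra, $n=\dim G$ and $Q=\sum_jj\dim V_j$. A \emph{minimizer} is a
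length-minimizing curve $\gamma:[0,1]\to G$ of constant speed with
$\gamma(0)=e$. The \emph{$t$-intermediate points} of $E\subset G$ form the set
\[
Z_t(e,E):=\{\gamma(t):\gamma\text{ is a minimizer and }\gamma(1)\in E\}.
\]
Let $\scr F$ be the family of bounded measurable sets of positive volume. The
\emph{geodesic dimension} \cite{ABR,Riz} and the \emph{curvature exponent}
\cite{Rif} are, in the form used in \cite{NZ},
\begin{align*}
N_{GEO}&:=\inf\Big\{N>0:\sup_{E\in\scr F}\limsup_{t\to0}
   \frac{\vol(Z_t(e,E))}{t^N\vol(E)}=\infty\Big\},\\
N_{CE}&:=\inf\big\{N>0:\vol(Z_t(e,E))\ge t^N\vol(E)
   \text{ for all }t\in[0,1],\ E\in\scr F\big\}.
\end{align*}

\subsection{Sard-regular Carnot groups}
Let $\sre:\g^*\to G$ be the sub-Riemannian exponential map, let $J$ be its
Jacobian determinant with respect to $\vol$, and put
$\gamma_\xi(s):=\sre(s\xi)$. Set
\begin{align*}
\scr M&:=\{\xi\in\g^*:\gamma_\xi\text{ is the only minimizer ending at }
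   \sre(\xi)\},\\
\mathcal S_e&:=\{\sre(\xi):\xi\in\scr M,\ J(t\xi)\ne0
   \text{ for all }t\in(0,1]\}.
\end{align*}
Following \cite{NZ}, we call $G$ \emph{Sard-regular} if
$\vol(G\setminus\mathcal S_e)=0$.

A set may be bounded in $G$ while its initial covectors are unbounded in $\g^*$.
Let $\scr F_b$ consist of the sets $\sre(U)\in\scr F$ with $U\subset\scr M$
bounded and measurable. We denote by $N^b_{GEO}$ the number obtained by writing
$\scr F_b$ for $\scr F$ in the definition of $N_{GEO}$.

\subsection{Sub-Riemannian exponential map}
For $\xi=\sum_j\xi_j$ with $\xi_j\in V_j^*$, let
$\zeta_t\xi:=\sum_jt^{j-1}\xi_j$. Let $\Gamma(\xi)$ be the order of vanishing at
$t=0$ of the analytic function $t\mapsto J(\zeta_t\xi)$, and put
\[
\Gamma(G):=\min_\xi\Gamma(\xi),\qquad
\hat\Gamma(G):=\sup\{\Gamma(\xi):\Gamma(\xi)<\infty\}.
\]
We have $\Gamma(G)<\infty$ because $J\not\equiv0$. This is immediate for
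Sard-regular groups, and it holds in general by \cite{Agr,RT}.

\subsection{Main results}
The main theorem of Nicolussi Golo and Zhang \cite[Theorems~A--C]{NZ} states
that every Sard-regular Carnot group satisfies
\begin{equation}\label{eq:NZ}
n\le Q\le N_{GEO}=2Q-n+\Gamma(G)\le2Q-n+\hat\Gamma(G)\le N_{CE}.
\end{equation}
We prove all the inequalities in \eqref{eq:NZ} on every Carnot group. We do not
prove the equality in its stated generality, because in that generality it is
false. The first theorem gives two valid forms of it and a counterexample.

\begin{thm}\label{thmA}
Let $G$ be a Carnot group.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $Q\le N_{GEO}\le N^b_{GEO}=2Q-n+\Gamma(G)$.
\item Suppose that $G$ is Sard-regular and that the initial covectors of its
regular (that is, non-abnormal) minimizers of length one form a bounded set.
Then $N_{GEO}=2Q-n+\Gamma(G)$. Both hypotheses hold in step two.
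\item There is a Sard-regular $G$ with $N_{GEO}\le32$ and $2Q-n+\Gamma(G)=37$.
\end{enumerate}
\end{thm}

Parts (i) and (ii) are proved in Sections~\ref{sec:A} and~\ref{sec:two}, and
part (iii) in Section~\ref{sec:filiform}.

\begin{thm}\label{thmB}
Every Carnot group satisfies $2Q-n+\hat\Gamma(G)\le N_{CE}$.
\end{thm}

The proof is in Section~\ref{sec:B}. Together, the two theorems give the
following form of \eqref{eq:NZ}.

\begin{thm}\label{thmC}
On every Carnot group, Sard-regular or not,
\[
n\le Q\le N_{GEO}\le N^b_{GEO}=2Q-n+\Gamma(G)
\le2Q-n+\hat\Gamma(G)\le N_{CE}.
\]
\end{thm}

The proof in \cite{NZ} computes $\vol(Z_t(e,E))$ for every measurable $E$. This
requires Sard-regularity and a study of the intermediate points of null sets.
The bound on $N_{CE}$ is then deduced from a differential characterization of
$N_{CE}$, and the formula for $N_{GEO}$ from \cite[Theorem~D]{ABR}. We observe
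instead that $\Gamma$ depends only on the germ of $J$ at $0\in\g^*$, and that
Taylor's formula puts a whole ball around $0$ inside $\scr M$. Theorem~\ref{thmC}
then follows from one change of variables, with no analysis of the cut locus or
of abnormal minimizers.

Besides \cite{NZ}, the closest work is that of Barilari and Rizzi. They bound
the curvature exponent from below by the small-time asymptotics of distortion
coefficients off the cut locus \cite[Theorem~5 and \S1.5]{BR}, and the last step
of our proof of Theorem~\ref{thmB} is the same comparison. Zhang \cite{Zha} has
since used Theorem~\ref{thmB} to show that its inequality can be strict. Borza
and Rizzi \cite{BoR} have found Carnot groups with $N_{CE}=\infty$.

We also recover the answer given in \cite{NZ} to a question of Rizzi \cite{Riz}.
We use the same groups, but need no general expansion of $J$ in step two.

\begin{corollary}[\cite{NZ}]\label{cor}
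For each $k\ge2$, some Carnot group of step two has
$N_{GEO}=4k+1<6k-1\le N_{CE}$.
\end{corollary}

\begin{remark}
The number $2Q-n+\Gamma(G)$ is the geodesic dimension defined through growth
vectors in \cite[Definition~5.47]{ABR}; see \cite[Remark~1.4]{NZ}. It is
identified with $N_{GEO}$ in \cite{NZ} by quoting \cite[Theorem~D]{ABR}, which
asserts that it is the decay rate of $\vol(Z_t(e,E))$ for every $E\in\scr F$
contained in $\mathcal S_e$. Proposition~\ref{prop:large} shows that this
assertion fails if ``bounded'' only means bounded in $G$.
\end{remark}

\subsection{Summary}
Section~\ref{sec:prelim} recalls standard facts and proves two lemmas.
Sections~\ref{sec:A} and~\ref{sec:B} derive the general results from them.
Section~\ref{sec:two} bounds the covectors in step two.
Section~\ref{sec:examples} contains the examples for Corollary~\ref{cor} and
Theorem~\ref{thmA}(iii). The last two sections are not needed for
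Theorem~\ref{thmC}, and no result of \cite{NZ} or \cite{ABR} is assumed
anywhere.

\section{Preliminaries on Carnot groups}\label{sec:prelim}

\subsection{The Hamiltonian system and the end-point map}\label{sec:facts}
The facts in this subsection are textbook material; see \cite{ABB}, or
\cite[\S2.2]{BR} for the multiplier rule. Identify $G$ with $\R^n$ by
exponential coordinates. The map $\End:L^2([0,1];V_1)\to\R^n$ sends a control to
the end point of its horizontal curve from $e$. Its components are finite sums
of iterated integrals, so it is a continuous polynomial map. Every point is
reached by a minimizer, and the controls of minimizers are the elements of least
norm in the fibres of $\End$.

The flow of the sub-Riemannian Hamiltonian $H$ on $T^*G$ is complete and
analytic. The trajectory from $\xi\in\g^*=T^*_eG$ projects to $\gamma_\xi$,
which has speed $|\xi_1|$. Let $u_\xi$ be the control of $\gamma_\xi$, and let
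$\lambda_\xi$ be the covector reached at time one. The \emph{multiplier rule}
says that a control $u$ and a covector $\lambda$ at $\End(u)$ satisfy
\begin{equation}\label{eq:mult}
\lambda\circ D\End(u)=\langle u,\cdot\rangle_{L^2}
\end{equation}
if and only if $(u,\lambda)=(u_\xi,\lambda_\xi)$ for some $\xi$.

A curve with control $u$ is \emph{regular} if $D\End(u)$ is onto. We use three
immediate consequences.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $J(\xi)\ne0$, then $\gamma_\xi$ is regular, because
$\sre(\xi)=\End(u_\xi)$.
\item\label{R2} A regular minimizer equals $\gamma_\xi$ for exactly one $\xi$.
Indeed, \eqref{eq:mult} has exactly one solution $\lambda$, and the flow is
injective.
\item\label{R3} A curve with a regular initial segment is regular: vary the
control on that segment only.
\end{enumerate}

\subsection{Symmetries of the sub-Riemannian exponential map}
The dilation $\delta_t$, $t>0$, multiplies distances by $t$ and volumes by
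$t^Q$. Its cotangent lift carries trajectories of $H$ to trajectories of $t^2H$.
Hence
\begin{equation}\label{eq:dil}
\delta_t\sre(\xi)=\sre\Big(\sum_jt^{2-j}\xi_j\Big),
\qquad\text{that is,}\qquad
\sre(t\xi)=\delta_t\sre(\zeta_t\xi).
\end{equation}
As in \cite{NZ}, we take Jacobians. Since $\det\zeta_t=t^{Q-n}$, we get
$t^nJ(t\xi)=t^{2Q-n}J(\zeta_t\xi)$. Therefore
\begin{equation}\label{eq:order}
N(\xi):=\operatorname{ord}_{t=0}\big(t^nJ(t\xi)\big)=2Q-n+\Gamma(\xi).
\end{equation}
By its definition, $N(\xi)$ does not change when $\xi$ is multiplied by a
positive number. We abbreviate $N_*:=\min_\xi N(\xi)=2Q-n+\Gamma(G)$.

\subsection{Small covectors and intermediate points}
The first lemma is a uniform version of the classical local minimality of normal
geodesics. Its proof is the usual sufficiency argument for Lagrange multipliers.

\begin{lemma}\label{lem:ball}
The set $\scr M$ contains an open ball $\scr B$ centred at $0\in\g^*$.
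\end{lemma}
\begin{proof}
Since $\End$ is a continuous polynomial, there is $C>0$ such that
\[
|\End(v)-\End(u)-D\End(u)[v-u]|\le C\|v-u\|^2
\qquad\text{for }\|u\|,\|v\|\le1.
\]
For $\xi$ near $0$, the control $u:=u_\xi$ has $\|u\|\le1$, and
$|\lambda_\xi|\le1/(4C)$. Suppose that $\End(v)=\End(u)$ and $\|v\|\le\|u\|$.
By \eqref{eq:mult}, $|\langle u,v-u\rangle|\le\frac14\|v-u\|^2$. Thus
\[
0\ge\|v\|^2-\|u\|^2=2\langle u,v-u\rangle+\|v-u\|^2\ge\tfrac12\|v-u\|^2,
\]
and $v=u$.
\end{proof}

\begin{lemma}\label{lem:vol}
If $U\subset\scr M$ is measurable and $0<t\le1$, then
\[
\vol\big(Z_t(e,\sre(U))\big)=\int_Ut^n|J(t\xi)|\dd\xi.
\]
\end{lemma}
\begin{proof}
Uniqueness of the minimizers gives $Z_t(e,\sre(U))=\sre(tU)$. An initial segment
of a unique minimizer is again a unique minimizer, so $tU\subset\scr M$. By
\ref{R1} and \ref{R2}, $\sre$ is injective on $\scr M\cap\{J\ne0\}$. By Sard's
theorem, it maps $\{J=0\}$ to a null set. The change of variables formula now
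gives the claim.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec:A}

\begin{proof}[Proof of \textup{(i)}]
Let $P$ be the first nonzero homogeneous polynomial in the Taylor series of $J$
at $0$. Then $N_*=n+\deg P$, and $t^{n-N_*}J(t\xi)\to P(\xi)$ as $t\to0$,
uniformly on bounded sets. Let $E=\sre(U)\in\scr F_b$, with $U\subset\scr M$
bounded and measurable. Since $U$ has positive measure, Lemma~\ref{lem:vol}
gives
\[
\lim_{t\to0}\frac{\vol(Z_t(e,E))}{t^{N_*}}=\int_U|P(\xi)|\dd\xi\in(0,\infty).
\]
The family $\scr F_b\subset\scr F$ is not empty, as it contains $\sre(\scr B)$.
Hence $N_{GEO}\le N^b_{GEO}=N_*$.

Finally, $E\subset B(e,R)$ implies $Z_t(e,E)\subset B(e,tR)$. So
$\vol(Z_t(e,E))=O(t^Q)$ for all $E\in\scr F$, and $Q\le N_{GEO}$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $A:=\{1\le d(e,\cdot)\le2\}$. By hypothesis and \eqref{eq:dil}, the
covectors of the regular minimizers ending in $A$ lie in a compact set $K$. If a
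minimizer $\gamma$ has $\gamma(t)\in\mathcal S_e$ with $t>0$, then it is regular
by \ref{R1} and \ref{R3}; this observation also appears in \cite[\S3.3]{NZ}. By
\ref{R2}, we get $Z_t(e,A)\cap\mathcal S_e\subset\sre(tK)$. Since $G$ is
Sard-regular,
\[
\vol(Z_t(e,A))\le\int_Kt^n|J(t\xi)|\dd\xi\le Ct^{N_*}
\qquad(0<t\le1).
\]
Each $E\in\scr F$ is covered by $\{e\}$ and the sets $\delta_{2^k}A$ with
$k\le k_0$, for some integer $k_0$. Moreover
$Z_t(e,\delta_rA)=\delta_rZ_t(e,A)$. Thus
$\vol(Z_t(e,E))\le Ct^{N_*}\sum_{k\le k_0}2^{kQ}$. This gives $N_{GEO}\ge N_*$,
and (i) gives equality. The hypotheses are checked for step two in
Section~\ref{sec:two}.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{sec:B}

Let $N$ satisfy the inequality in the definition of $N_{CE}$, and let
$N(\xi)<\infty$. After replacing $\xi$ by a small positive multiple, we may
assume that $\xi\in\scr B$ and $J(\xi)\ne0$. Test the inequality on
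$E=\sre(U)$, where $U\subset\scr B$ is a ball centred at $\xi$.
Lemma~\ref{lem:vol}, used at the times $t$ and $1$, gives
\[
\int_Ut^n|J(t\eta)|\dd\eta\ge t^N\int_U|J(\eta)|\dd\eta.
\]
Divide by the measure of $U$ and shrink $U$ to $\xi$. We obtain
$t^n|J(t\xi)|\ge t^N|J(\xi)|$ for all $t\in(0,1]$. Letting $t\to0$ yields
$N\ge N(\xi)$, and \eqref{eq:order} completes the proof. \qed

\section{Carnot groups of step two}\label{sec:two}

Groups of step two are Sard-regular \cite[Proposition~15]{Rif}. The next lemma
gives the other hypothesis of Theorem~\ref{thmA}(ii), because $V_2=[V_1,V_1]$
and $|\xi_1|$ is the length of $\gamma_\xi$. Such a bound is known, in the form
of the Lipschitz regularity of $d^2$ \cite{AL}. We prove it with the oscillating
variations familiar from the Goh condition.

\begin{lemma}
If $G$ has step two and $\gamma_\xi$ is a regular minimizer, then
$|\xi_2([X,Y])|\le2\pi(n+1)$ for all orthonormal $X,Y\in V_1$.
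\end{lemma}
\begin{proof}
Here $\End(u)=(\int_0^1u,\frac12\mathcal A(u))$, where
$\mathcal A(u):=\int_0^1[\int_0^su,u(s)]\dd s$ is quadratic. The Hamiltonian does
not depend on the coordinates in $V_2$, so the $V_2^*$-component of
$\lambda_\xi$ is $\xi_2$. The second-order condition at a regular constrained
minimum therefore reads
\[
\xi_2(\mathcal A(v))\le\|v\|^2\qquad\text{for all }v\in\ker D\End(u_\xi).
\]
This kernel has codimension $n$, so it contains a nonzero control
\[
v(s)=\sum_{k=1}^{n+1}c_k\big(\cos(2\pi ks)X+\sin(2\pi ks)Y\big).
\]
By orthogonality, $\|v\|^2=\sum_kc_k^2$ and
$\mathcal A(v)=\sum_k\frac{c_k^2}{2\pi k}[X,Y]$. Hence
$\xi_2([X,Y])\le2\pi(n+1)$. Exchanging $X$ and $Y$ gives the other sign.
\end{proof}

\section{Examples}\label{sec:examples}

In both examples $e$ is the origin and $\vol$ is the Lebesgue measure.

\subsection{Step-two groups induced by star graphs}
We prove Corollary~\ref{cor}. The group $K_{1,k}$ of \cite[\S7.3]{NZ} is
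$\R\times\R^k\times\R^k$, with coordinates $(x,y,z)$ and orthonormal frame
$\partial_x$, $\partial_{y_i}+x\partial_{z_i}$ ($1\le i\le k$). It has
$2Q-n=4k+1$. The geodesic with initial covector $(p,a,b)$ solves
\[
\ddot x=-b\cdot(a+xb),\quad\dot x(0)=p,\qquad
\dot y=a+xb,\qquad\dot z=x(a+xb).
\]
Take $a=\alpha e_1$ and $b=\beta e_1$. At such a covector, the variables
$a_i,b_i$ with $i\ge2$ do not affect $x$ to first order. So $D\sre$ is block
diagonal. It has one block $\partial(x,y_1,z_1)/\partial(p,\alpha,\beta)$, whose
determinant we call $h$. Each of the $k-1$ other blocks
$\partial(y_i,z_i)/\partial(a_i,b_i)$ is the Gram matrix of $1$ and $x$ in
$L^2[0,1]$. Thus
\[
J(p,\alpha e_1,\beta e_1)=h(p,\alpha,\beta)\,\Delta^{k-1},\qquad
\Delta:=\int_0^1x^2-\Big(\int_0^1x\Big)^2.
\]
At time one,
\[
(x,y_1,z_1)=\Big(p-\frac{\alpha\beta}2,\ \alpha+\frac{p\beta}2,\
\frac{p\alpha}2+\frac{p^2\beta}3-\frac{\alpha^2\beta}6\Big)+O(\beta^2),
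\]
which gives $h(p,\alpha,0)=(p^2+\alpha^2)/12$.

For $\xi=(1,0,0)$ we have $\zeta_t\xi=\xi$, $x(s)=s$ and $\Delta=1/12$. Hence
$\Gamma(G)=0$. For $\xi=(0,e_1,e_1)$, the covector $\zeta_t\xi=(0,e_1,te_1)$ has
$x(s)=(\cos(ts)-1)/t$ and $\Delta=t^2/45+O(t^4)$. Hence $\Gamma(\xi)=2k-2$.
Theorems~\ref{thmA}(ii) and~\ref{thmB} give $N_{GEO}=4k+1$ and
$N_{CE}\ge6k-1$. \qed

\subsection{The filiform group of step six}\label{sec:filiform}
We prove Theorem~\ref{thmA}(iii). Let $G$ be the model filiform group $\R^7$,
with coordinates $(x,y_0,\dots,y_5)$ and orthonormal frame
\[
X=\partial_x,\qquad Y=\sum_{j=0}^5x^j\partial_{y_j}.
\]
The weight of $x$ is $1$ and that of $y_j$ is $j+1$. So $n=7$, $Q=22$ and
$2Q-n=37$. We write horizontal velocities as $\dot xX+vY$.

We encode the covector $p\dd x+\sum_ja_j\dd y_j$ as $(p,F)$, where
$F(x)=\sum_ja_jx^j$. Its component in $V_1^*$ is $(p,F(0))$, and its geodesic
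solves
\[
\ddot x=-F(x)F'(x),\quad\dot x(0)=p,\qquad v=F(x).
\]
This description, and the calibrating form in Lemma~\ref{lem:long}, come from
Bravo-Doddoli and Montgomery \cite{BM}. Near $(p,F)=(1,0)$ we have
$x(s)=ps+O(|F|^2)$. Thus $J(1,0)$ is the Gram determinant of $1,s,\dots,s^5$ in
$L^2[0,1]$. In particular $J(1,0)\ne0$ and $\Gamma(G)=0$.

\begin{lemma}\label{lem:sard}
The group $G$ is Sard-regular.
\end{lemma}
\begin{proof}
The argument is standard. Adding $\phi$ to $v$ leaves $x$ unchanged and adds
$\int x^j\phi$ to the final value of $y_j$. If $x$ is not constant, then
$1,x,\dots,x^5$ are independent in $L^2$. As the final value of $x$ can also be
varied, every horizontal curve with nonconstant $x$ is regular.

Almost every $q\in G$ is a regular value of $\sre$ with $x(q)\ne0$. By \ref{R2},
each minimizer ending at such a $q$ is some $\gamma_\xi$, and $J(\xi)\ne0$.
Along it $x$ is analytic and nonconstant, so all its segments are regular.
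Jacobi's condition states that a minimizer $\gamma_\xi$ all of whose segments
are regular has $J(t\xi)\ne0$ for $0<t<1$; see \cite[\S2.2]{BR}. So
$q\in\mathcal S_e$, unless two minimizers end at $q$.

Cover $\{J\ne0\}$ by countably many open sets on which $\sre$ has a smooth
inverse $\rho_i$, and put $f_i(q):=\frac12\|u_{\rho_i(q)}\|^2$. By
\eqref{eq:mult}, $Df_i(q)=\lambda_{\rho_i(q)}$. If two minimizers end at $q$,
then $f_i(q)=f_j(q)$ and $Df_i(q)\ne Df_j(q)$ for some $i,j$. Such points lie on
countably many hypersurfaces.
\end{proof}

We now find many geodesics that minimize for a long time, by running close to an
abnormal line. For $|F(0)|<1$, let $\xi_F:=(\sqrt{1-F(0)^2},F)$. The curve
$\gamma_F(s):=\sre(s\xi_F)$ has unit speed.

\begin{lemma}\label{lem:long}
Let $0<\eps\le c\le1/20$ and $w:=x-c$. Suppose that
\begin{equation}\label{eq:quartic}
\tfrac12(w^4+\eps^4)\le1-F(x)\le\tfrac32(w^4+\eps^4)
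\qquad\text{for }|w|\le\tfrac12.
\end{equation}
Then $\gamma_F$ is length-minimizing on $[0,1/(3\eps)]$.
\end{lemma}
\begin{proof}
On the slab $\{|w|\le\frac12\}$ we have $0<F<1$, and $R:=\sqrt{1-F^2}$ satisfies
$1-F\le R^2\le2(1-F)$. Hence $R\ge1-F$ and $R\ge w^2/2$ on the slab, and
$R\le3\eps^2$ for $|w|\le\eps$. While $\gamma_F$ is in the slab it satisfies
$\dot x=R(x)$. It therefore reaches $x=c$ at the time
\[
T=\int_0^c\frac{\dd x}{R}\ge\frac1{3\eps}.
\]
Substituting $\dd s=\dd x/R$, we also get along $\gamma_F$
\begin{equation}\label{eq:two}
\int_0^T(1-v)\dd s\le c,\qquad\int_0^Tw^2v\dd s\le2c.
\end{equation}

Let $\sigma:[0,T]\to G$ be a horizontal curve from $e$ to $\gamma_F(T)$ with
speed at most one. We must show that its length is at least $T$. The integrals
in \eqref{eq:two} are the values of $T-y_0$ and $y_2-2cy_1+c^2y_0$ at the end
point, so \eqref{eq:two} holds along $\sigma$ too. Along $\sigma$ we also have
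$\dot w^2\le1-v^2\le2(1-v)$ and $w(T)=0$. Thus $M:=\max_\sigma w^2$ satisfies
\[
M\le\int_0^T(\dot w^2+w^2)\dd s
\le\int_0^T\big((2+M)(1-v)+w^2v\big)\dd s\le(4+M)c.
\]
So $M\le4/19<1/4$, and $\sigma$ stays in the slab.

On the slab, the form $\omega:=R(x)\dd x+\sum_ja_j\dd y_j$ is exact. Since
$R^2+F^2=1$, we have $\omega(\dot\sigma)=R\dot x+Fv\le|\dot\sigma|$ and
$\omega(\dot\gamma_F)=1$. The length of $\sigma$ is therefore at least
$\int_\sigma\omega=T$.
\end{proof}

\begin{proposition}\label{prop:large}
Let $E:=B(e,1)\cap\mathcal S_e$. There is $C>0$ such that
$\vol(Z_t(e,E))\ge Ct^{32}$ for all small $t>0$. In particular, $N_{GEO}\le32$.
\end{proposition}
\begin{proof}
Since $J$ is analytic and $J(1,0)\ne0$, it has finitely many zeros on the unit
circle of $V_1^*$. Put $F_*:=1-(x-c)^4$, and choose $c\in(0,1/20]$ so that the
$V_1^*$-component of $\xi_{F_*}$ is none of these zeros. Then
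$\Gamma(\xi_{F_*})=0$. By \eqref{eq:order}, $J(r_*\xi_{F_*})\ne0$ for some
$r_*\in(0,1)$.

The map $(r,F)\mapsto r\xi_F$ is a diffeomorphism from
$(0,\infty)\times\{|F(0)|<1\}$ onto $\{p>0\}$. So $(r_*,F_*)$ has a
neighbourhood $I\times\mathcal O$, with $I\subset(0,1)$, on which
$(r,F)\mapsto\gamma_F(r)$ is injective and has Jacobian bounded away from zero.
Consider the boxes
\[
\mathcal P_\eps:=\Big\{F_*-\eps^4-\sum_{j=0}^5\theta_j(x-c)^j:\
|\theta_j|\le\kappa\,\eps^{\max\{4-j,0\}}\Big\}.
\]
Fix $\kappa\in(0,1/12]$ so small that $\mathcal P_\eps\subset\mathcal O$ for all
small $\eps$. For $|w|\le\frac12$, each of the six terms of the sum has modulus
at most $\kappa(w^4+\eps^4)$. So every $F\in\mathcal P_\eps$ satisfies
\eqref{eq:quartic}. The box has measure $(2\kappa)^6\eps^{4+3+2+1}$, and hence
\[
\vol\{\gamma_F(r):r\in I,\ F\in\mathcal P_\eps\}\ge C'\eps^{10},
\]
with $C'>0$ independent of $\eps$.

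Let $t:=3\eps$ and $(r,F)\in I\times\mathcal P_\eps$. By Lemma~\ref{lem:long},
the curve $s\mapsto\delta_t\gamma_F(rs/t)$ is a minimizer of length $r<1$. At
time $t$ it passes through $\delta_t\gamma_F(r)$. Its end point
$\delta_t\sre(r\xi_F/t)$ lies in $\mathcal S_e$ for almost all $(r,F)$, by
Lemma~\ref{lem:sard} and because $J\ne0$ almost everywhere. Therefore
\[
\vol(Z_t(e,E))\ge t^Q\,C'(t/3)^{10}=Ct^{32}.\qedhere
\]
\end{proof}

Since $2Q-n+\Gamma(G)=37$, Lemma~\ref{lem:sard} and
Proposition~\ref{prop:large} prove Theorem~\ref{thmA}(iii).

\begin{thebibliography}{99}

\bibitem{Agr} A.~Agrachev,
\emph{Any sub-Riemannian metric has points of smoothness},
Dokl. Math. \textbf{79} (2009), 45--47.

\bibitem{ABB} A.~Agrachev, D.~Barilari and U.~Boscain,
\emph{A comprehensive introduction to sub-Riemannian geometry},
Cambridge Stud. Adv. Math. 181, Cambridge University Press, 2020.

\bibitem{ABR} A.~Agrachev, D.~Barilari and L.~Rizzi,
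\emph{Curvature: a variational approach},
Mem. Amer. Math. Soc. \textbf{256} (2018), no.~1225.

\bibitem{AL} A.~Agrachev and P.~Lee,
\emph{Optimal transportation under nonholonomic constraints},
Trans. Amer. Math. Soc. \textbf{361} (2009), 6019--6047.

\bibitem{BR} D.~Barilari and L.~Rizzi,
\emph{Sub-Riemannian interpolation inequalities},
Invent. Math. \textbf{215} (2019), 977--1038; arXiv:1705.05380.

\bibitem{BoR} S.~Borza and L.~Rizzi,
\emph{Failure of the measure contraction property via quotients in higher-step
sub-Riemannian structures}, arXiv:2505.09681.

\bibitem{BM} A.~Bravo-Doddoli and R.~Montgomery,
\emph{Geodesics in jet space},
Regul. Chaotic Dyn. \textbf{27} (2022); arXiv:2109.13835.

\bibitem{NZ} S.~Nicolussi Golo and Y.~Zhang,
\emph{Curvature exponent and geodesic dimension on Sard-regular Carnot groups},
Anal. Geom. Metr. Spaces \textbf{12} (2024), Art.~20240004; arXiv:2308.15811.

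\bibitem{Rif} L.~Rifford,
\emph{Ricci curvatures in Carnot groups},
Math. Control Relat. Fields \textbf{3} (2013), 467--487.

\bibitem{RT} L.~Rifford and E.~Tr\'elat,
\emph{Morse--Sard type results in sub-Riemannian geometry},
Math. Ann. \textbf{332} (2005), 145--159.

\bibitem{Riz} L.~Rizzi,
\emph{Measure contraction properties of Carnot groups},
Calc. Var. Partial Differential Equations \textbf{55} (2016), Art.~60.

\bibitem{Zha} Y.~Zhang,
\emph{On the lower bound of the curvature exponent on step-two Carnot groups},
arXiv:2504.20005.

\end{thebibliography}

\end{document}
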